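# A short proof of the classification of fusion systems on a Sylow $p$-subgroup of $G_2(p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker and Semeraro determined the saturated fusion systems $\mathcal F$ with $O_p(\mathcal F)=1$ on a Sylow $p$-subgroup of $G_2(p)$, for $p$ odd. We give a much shorter proof, without computer calculations or amalgams. The classification of finite simple groups is used only to show that 27 of the systems are exotic.

## 1. Introduction

Let $p$ be an odd prime and $S\in\mathrm{Syl}_p(G_2(p))$. Let $Q$ and $R$ be the unipotent radicals of the two maximal parabolic subgroups containing $S$, with $Q$ extraspecial if $p\ge5$. A *pearl* will mean an essential subgroup of order $p^2$; the name is from [Gr].

**Theorem** (Parker–Semeraro [PS]). *Up to isomorphism, the saturated fusion systems $\mathcal F$ on $S$ with $O_p(\mathcal F)=1$ are exactly that of $G_2(p)$, that of $\mathrm{Aut}(G_2(3))$ when $p=3$, and the 32 systems in the table. They are pairwise non-isomorphic. Every pearl has automizer $SL_2(7)$. The 27 systems for which no group is named are exotic.*

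| $p$ | $\mathrm{Out}_{\mathcal F}(Q)$ | $\mathrm{Out}_{\mathcal F}(R)$ | pearls | $\mathrm{Out}_{\mathcal F}(S)$ | number | family in [PS] | group |
|---|---|---|---|---|---|---|---|
| 5 | $2{\cdot}\mathrm{Alt}(6).4$ | $GL_2(5)$ | no | $4\times4$ | 1 | $\mathcal F_5^0$ | Ly |
| 5 | $2^{1+4}_-.5.4$ | $SL_2(5).2$ | no | $4\times2$ | 1 | $\mathcal F_5^1$ | HN |
| 5 | $4\circ2^{1+4}_-.5.4$ | $GL_2(5)$ | no | $4\times4$ | 1 | $\mathcal F_5^1$ | Aut(HN) |
| 5 | $2^{1+4}_-.\mathrm{Alt}(5).4$ | $GL_2(5)$ | no | $4\times4$ | 1 | $\mathcal F_5^2$ | $\mathbb B$ |
| 7 | $3\times2{\cdot}\mathrm{Sym}(7)$ | $GL_2(7)$ | no | $6\times6$ | 1 | $\mathcal F_7^0$ | |
| 7 | – | – | yes | $6\times d$, $d=1,2,3,6$ | 13, 3, 2, 1 | $\mathcal F_7^1$ | |
| 7 | – | $SL_2(7).2$ | yes | $6\times2$ | 3 | $\mathcal F_7^2$ | |
| 7 | – | $GL_2(7)$ | yes | $6\times6$ | 1 | $\mathcal F_7^2$ | |
| 7 | $GL_2(7)$ | – | yes | $6\times6$ | 1 | $\mathcal F_7^3$ | |
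| 7 | $3\times2{\cdot}\mathrm{Sym}(7)$ | – | yes | $6\times6$ | 1 | $\mathcal F_7^4$ | |
| 7 | $GL_2(7)$ | $GL_2(7)$ | yes | $6\times6$ | 1 | $\mathcal F_7^5$ | |
| 7 | $3\times2{\cdot}\mathrm{Sym}(7)$ | $GL_2(7)$ | yes | $6\times6$ | 1 | $\mathcal F_7^6$ | $\mathbb M$ |

A dash means that the subgroup is not essential. Section 5 gives explicit generators for each system.

### Previous proofs

The proof in [PS] finds the automizer of $Q$ using [COS], which depends on the classification of finite simple groups (CFSG). It uses Magma for uniqueness when $p=3$ and in one case when $p=7$. It uses amalgams acting on trees for saturation.

Later work generalizes the theorem by heavier methods. Van Beek [vB1] treats $G_2(p^n)$, using his classification of rank 2 amalgams [vB2], Magma, and [PS] itself for the exotic systems. Grazian and Parker [GP] treat $p$-groups of maximal class, using CFSG. The computer search in [PS2] covers groups of order $3^6$ and $5^6$ when $O^p(\mathcal F)=\mathcal F$.

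### What is new

The statement is that of [PS]. The proof is simpler in four ways.

1. One elementary lemma and a count of signs exclude the unwanted essential subgroups for all odd $p$. This replaces the subgroup structure of $PGL_3(p)$, McLaughlin's theorem on transvection groups, and the list of groups with a strongly 3-embedded subgroup.
2. For $p\ge11$, Green correspondence determines the automizer of $Q$ in a few lines. The results of [COS] are not used for any $p$.
3. The remaining uniqueness questions, including those settled by Magma, follow from Gaschütz's and Sylow's theorems.
4. One short lemma gives the saturation of all 27 exotic systems.

We keep several ideas from [PS], and reprove what we use: the overall plan, the calculation forcing $p=7$, the labelling of pearls, the description of $O_p(\mathrm{Out}(R))$, and the exoticity argument. The sign count extends an argument they use for $p=3$. Lemma 7 is a special case of the known principle that pearls can be added [Se] or removed [PS2]. That $\mathcal F_7^0$ arises from the Monster by removing pearls is noted in [GP].

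Beyond textbook material, we quote three things, all also used in [PS]:

- the maximal subgroups of the two groups $Sp_4(5)$ and $Sp_4(7)$;
- for existence, some local subgroups of Ly, HN, $\mathbb B$ and $\mathbb M$;
- for exoticity only, CFSG.

## 2. Two general lemmas

We use the terminology of [AKO]. Let $\mathcal F$ be saturated and $E$ essential. The following facts are standard [AKO, I.3.5, I.4.5].

**(F1)** $\mathcal F$ is generated by the automizers of $S$ and of the essential subgroups.

**(F2)** A subgroup is normal in $\mathcal F$ if and only if it lies in every essential subgroup and is invariant under the automizers in (F1).

**(F3)** $E$ is fully normalized, $C_S(E)\le E$, and $O_p(\mathrm{Aut}_{\mathcal F}(E))=\mathrm{Inn}(E)$. So an element of $N_S(E)$ lies in $E$ if it centralizes $E/\Phi(E)$, or every factor of a characteristic series of $E$.

**(F4)** If $E$ is maximal among essential subgroups, then every element of $\mathrm{Aut}_{\mathcal F}(E)$ normalizing $\mathrm{Aut}_S(E)$ extends to an element of $\mathrm{Aut}_{\mathcal F}(S)$. Indeed it extends to $N_S(E)$, which lies in no essential subgroup, and (F1) applies.

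We also use the saturation criterion of [BCGLO, Theorem 2.2].

**(F5)** A fusion system generated by automorphisms of centric subgroups is saturated if each class of centric subgroups has a fully automized, receptive member.

Recall that any two distinct subgroups of order $p$ in $GL_2(p)$ generate $SL_2(p)$.

**Lemma 1.** *Let $E$ be essential and $1\ne P\le\mathrm{Out}_S(E)$. Suppose that either*

*(i) $E$ has a characteristic series with one factor of order $p^2$ and all others of order $p$; or*

*(ii) $E$ is elementary abelian, $[E,P,P]=1$, and $P$ contains a transvection.*

*Then $|P|=p$, and $P$ is centralized by an involution $z\in\mathrm{Aut}_{\mathcal F}(E)$ with $|E:C_E(z)|=p^2$.*

*Proof.* It suffices to find $X\le\mathrm{Aut}_{\mathcal F}(E)$ with the following properties:

- $X$ is generated by $p$-elements and contains the preimage of $P$;
- $O_p(X)=\mathrm{Inn}(E)$;
- in some $X$-invariant normal series of $E$, $X$ centralizes all factors but one, say $Y$, and $|Y|\le p^2$.

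For then $C_X(Y)$ is a $p$-group and $X$ is not. So $X/\mathrm{Inn}(E)$ acts faithfully on $Y$ as $SL_2(p)$, and we take for $z$ an involution lifting $-1$.

In case (i), take $X=O^{p'}(\mathrm{Aut}_{\mathcal F}(E))$.

In case (ii), let $H\ge P$ be strongly $p$-embedded in $\mathrm{Aut}_{\mathcal F}(E)$. Conjugating a transvection in $P$ by an element outside $H$ gives a transvection $t\notin H$. Put $X=\langle P,t\rangle$. A $p$-subgroup meeting $H$ nontrivially lies in $H$. So $O_p(X)\ne1$ would give first $PO_p(X)\le H$ and then $\langle t\rangle O_p(X)\le H$. Hence $O_p(X)=1$. Finally, $X$ centralizes $[E,P]\cap C_E(t)$, which has index at most $p^2$ in $[E,X]=[E,P][E,t]$. ∎

The second lemma is due to Gaschütz; see [OV] for a similar use.

**Lemma 2.** *Let $X$ and $X'$ be complements to an abelian normal $p$-subgroup $K$ of a finite group. If $B\le X\cap X'$ has index prime to $p$ in $X$, then $X'=X^k$ for some $k\in C_K(B)$.*

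*Proof.* The cocycle describing $X'$ vanishes on $B$, and restriction $H^1(X,K)\to H^1(B,K)$ is injective. So $X'=X^k$ with $k\in K$, and $[B,k]\le X'\cap K=1$. ∎

## 3. Weights

Let $ST$ be a Borel subgroup of $G_2(p)$, with $T$ a maximal torus. Put $\mathcal G=\mathcal F_S(G_2(p))$. Let $x_1,\dots,x_6$ be the Chevalley generators of $S$ for the roots
$$\alpha,\quad\beta,\quad\alpha+\beta,\quad2\alpha+\beta,\quad3\alpha+\beta,\quad3\alpha+2\beta .$$
They have order $p$, and their only nontrivial commutators are as follows [Ca]:
$$[x_1,x_2]\in x_3^{\pm1}x_4^{\pm1}x_5^{\pm1}\langle x_6\rangle,\qquad [x_1,x_3]=x_4^{\pm2}x_5^{\pm3}x_6^{\pm3},\qquad [x_1,x_4]=x_5^{\pm3},$$
$$[x_2,x_5]=x_6^{\pm1},\qquad [x_3,x_4]=x_6^{\pm3}.$$
Put $Z_i=\langle x_{7-i},\dots,x_6\rangle$ for $1\le i\le5$. Then $Q=Z_5$ and $R=\langle x_1\rangle Z_4$.

**If $p\ge5$,** the relations give the following.

- $Q$ is extraspecial of exponent $p$. Each element of $S\setminus Q$ acts on $V=Q/Z_1$ with a single Jordan block, so its invariant subspaces are the $Z_i/Z_1$.
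- $Z_1,\dots,Z_4$ are the proper terms of the upper central series, and $Z_4=S'=\Phi(S)$. The subgroups $Q=C_S(Z_4/Z_1)$ and $R=C_S(Z_2)$ are characteristic.
- $Z(R)=Z_2$ and $R'=\Phi(R)=Z_3$.

A $p$-group of class less than $p$ generated by elements of order $p$ has exponent $p$. This applies to $R$, and to $S$ if $p\ge7$.

**If $p=3$,** put $Z=\langle x_4,x_6\rangle$ and $A=Z_4$. Then $A$ is elementary abelian, $[A,S]=Z=Z(S)$, and
$$Q=\langle x_2,x_5\rangle\times\langle x_3,x_4\rangle,\qquad R=\langle x_1,x_3\rangle\times\langle x_5,x_6\rangle$$
are isomorphic to $3^{1+2}_+\times3^2$. An element outside $Q\cup R$ has the form $x_1^{\pm1}q$ with $q\in Q\setminus A$. Modulo $Q'$ its cube is $[q,x_1,x_1]=x_4^{\pm1}$. Thus $Q\cup R=\{s\in S: s^3=1\}$, and $\mathrm{Aut}(S)$ permutes $\{Q,R\}$. The graph automorphism of $G_2(3)$ normalizes $S$ and $T$ and swaps $Q$ and $R$.

For any odd $p$, let $\mathrm{Aut}^0(S)$ be the group of automorphisms normalizing $Q$ and $R$. The *weight* $w(\phi)=(a,b)$ of $\phi\in\mathrm{Aut}^0(S)$ is the pair of scalars it induces on $S/Q$ and $S/R$. The homomorphism $w$ identifies $T$ with $(\mathbb F_p^\times)^2$, and $(a,b)\in T$ raises $x_1,\dots,x_6$ to the powers
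$$a,\quad b,\quad ab,\quad a^2b,\quad a^3b,\quad a^3b^2. \tag{1}$$

**Lemma 3.** *The kernel of $w$ is a $p$-group.*

*Proof.* For $p\ge5$ it centralizes $S/\Phi(S)$. For $p=3$ it centralizes $S/A$, and hence $S'/Z$. It also preserves the three distinct lines $S'/Z$, $Z(Q)/Z$ and $Z(R)/Z$ of $A/Z$, so it centralizes $A/Z$. As $Z\le\Phi(S)$, the claim follows. ∎

So $\mathrm{Aut}^0(S)=\ker w\rtimes T$, and (1) gives the action of any $\phi\in\mathrm{Aut}^0(S)$ on each $\mathrm{Aut}^0(S)$-invariant section of order $p$. By Hall's theorem, after replacing a saturated system $\mathcal F$ by an isomorphic one, **we may and do assume that**
$$\mathrm{Aut}_{\mathcal F}(S)\cap\mathrm{Aut}^0(S)=\mathrm{Inn}(S)D\quad\text{with } D\le T.$$
Three cyclic subgroups of $T$ of order $p-1$ will occur:
$$T_Q=\{a^3b^2=1\}=\{(t^2,t^{-3})\},\qquad T_R=\{a^2b=1\},\qquad\Delta=\{a=b\}.$$
Note that $T=T_Q\times T_R$.

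## 4. Essential subgroups and automizers for $p\ge5$

In this section $p\ge5$ and $\mathcal F$ is saturated. Let $\mathcal W=\{Z_1\langle x\rangle: x\notin Q\cup R\}$. For such $x$, the group $C_S(x)=Z_1\langle x\rangle$ has order $p^2$, so $x^S=xZ_4$. The $S$-classes in $\mathcal W$ are therefore
$$\mathcal W_j=\{W\in\mathcal W: WZ_4=\langle x_1x_2^j\rangle Z_4\},\qquad j\in\mathbb F_p^\times .$$
An automorphism of weight $(a,b)$ sends $\mathcal W_j$ to $\mathcal W_{jb/a}$.

**Proposition 4.** *Every essential subgroup lies in $\{Q,R\}\cup\mathcal W$. If $W\in\mathcal W$ is essential, then $p=7$, $\Delta\le D$ and $\mathrm{Aut}_{\mathcal F}(W)=SL(W)$.*

*Proof.* Let $E\ne Q,R$ be essential, so $Z_1\le E$. Suppose $E<Q$. As $[E,Q]\le Z_1$, (F3) forces $\Phi(E)=1$. Being centric, $E$ has order $p^3$. Now $P=Q/E$ contradicts Lemma 1(ii).

So $E\not\le Q$, and $E\cap Q$ is normal in $EQ=S$. Hence
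$$E=Z_i\langle x\rangle,\qquad N_S(E)=Z_{i+1}\langle x\rangle,\qquad\text{with } x\notin Q,\ 1\le i\le4.$$

Suppose $i\ge2$, and choose $E$ with $i$ largest. Then $E$ is maximal among essential subgroups. Otherwise $E<R$ and $R$ is essential, so $\mathrm{Aut}_{\mathcal F}(R)$ is transitive on the lines of $R/Z_3$ and moves $E$ into $Z_4$. This image of $E$ is normalized by $Q$, and by $S$ if $i=3$. So $E$ would not be fully normalized.

Lemma 1 applies to $P=\mathrm{Out}_S(E)$:

- if $x\notin R$, use the lower central series $E>Z_{i-1}>\dots>Z_1>1$;
- if $x\in R$ and $i=3$, use $E>Z(E)=Z_2>E'>1$;
- if $x\in R$ and $i=2$, then $E$ is elementary abelian and $P$ is generated by the transvection induced by $x_4$.

Extend the resulting involution $z$ to $S$ by (F4), with weight $(a,b)$. Its action on $E/Z_i$ gives $a=\pm1$. It centralizes $P\cong Z_{i+1}/Z_i$, so $a^{4-i}b=1$. The weight is nontrivial by Lemma 3, so $a=-1$ and $b=\pm1$. By (1), $z$ inverts the three factors $E/Z_i$, $Z_i/Z_{i-1}$ and $Z_1$. This contradicts $|E:C_E(z)|=p^2$.

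Thus $i=1$, and $x\notin R$ because $E$ is centric. So $E=W\in\mathcal W$ and $\mathrm{Aut}_{\mathcal F}(W)\ge SL(W)$. By (F4), each element of $\mathrm{Aut}_{\mathcal F}(W)$ normalizing $\mathrm{Aut}_S(W)$ extends to $S$. The extension has weight of the form $(t,t)$, so it acts as $t$ on $W/Z_1$ and as $t^5$ on $Z_1$. Every $t\in\mathbb F_p^\times$ arises from an element of $SL(W)$. Hence $\Delta\le D$, and $t^6=1$ for all $t$, so $p=7$. All these elements now have determinant 1, and the Frattini argument gives $\mathrm{Aut}_{\mathcal F}(W)=SL(W)$. ∎

In particular (F4) applies to every essential subgroup. By (F1) and the Frattini argument,
$$\mathcal F=\big\langle \mathrm{Inn}(S)D,\ O^{p'}(\mathrm{Aut}_{\mathcal F}(E)) : E\text{ essential}\big\rangle. \tag{2}$$

Put $X_R=O^{p'}(\mathrm{Aut}_{\mathcal G}(R))$.

**Proposition 5.** *If $R$ is essential, then $T_R\le D$ and $O^{p'}(\mathrm{Aut}_{\mathcal F}(R))=X_R$. This group is irreducible on $Z_2$.*

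*Proof.* The group $\mathrm{Out}_{\mathcal F}(R)$ is faithful on $R/Z_3$, and $X=O^{p'}(\mathrm{Out}_{\mathcal F}(R))$ acts as $SL(R/Z_3)$. An automorphism of weight $(a,b)$ has eigenvalues $a$ and $ab$ there. So (F4) gives $T_R\le D$, and $B=\mathrm{Out}_S(R)T_R$ is a Borel subgroup of $X$. The same holds for $X'=X_R/\mathrm{Inn}(R)$.

Let $K$ be the kernel of $\mathrm{Out}(R)\to GL(R/Z_3)$. An automorphism trivial on $R/Z_3$ is inner on the extraspecial group $R/Z_2$. So $K$ is the group $\mathrm{Hom}(R/Z_3,Z_2)$ of central automorphisms, modulo the inner ones. The latter are the multiples of
$$\iota=[\,\cdot\,,x_4]:R/Z_3\to Z_2 .$$
By the relations, $\iota$ is an isomorphism. It is $X$-equivariant, because $X$ centralizes $Z_3/Z_2$. This proves irreducibility.

It also shows that $K\cong\mathfrak{gl}_2/\text{scalars}\cong\mathfrak{sl}_2$ as an $X$-module. The subgroup $O_p(B)$ centralizes only one line of $K$, and $\mathrm{diag}(t,t^{-1})$ acts on this line as $t^{\pm2}$. As $p\ge5$, we get $C_K(B)=1$. Since $KX=KX'$, Lemma 2 gives $X=X'$. ∎

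We turn to $Q$. The element $\tau=(1,-1)$ of $T$ acts as $-1$ on $V$. As for any extraspecial group of exponent $p$, we have $\mathrm{Aut}(Q)=\mathrm{Inn}(Q)\rtimes\Gamma$, where $\Gamma=C_{\mathrm{Aut}(Q)}(\tau)\cong GSp(V)$. We identify $\Gamma$ with $\mathrm{Out}(Q)$. It contains $T$ and $U=\langle x_1\rangle=\mathrm{Out}_S(Q)$.

An element of $N_\Gamma(U)$ preserves the flag $(Z_i/Z_1)$. Its eigenvalues are determined by its actions on $U$ and on $Q/Z_4$. Hence
$$N_\Gamma(U)=O_p(N_\Gamma(U))\rtimes T. \tag{3}$$
Let $L_0=O^{p'}(\mathrm{Out}_{\mathcal G}(Q))$. This is $SL_2(p)$, acting on $V$ as on the symmetric cube $\mathrm{Sym}^3$ of its natural module.

We quote the following from Mitchell [Mi]; see also [BHR, Tables 8.12, 8.13].

**(M)** *Let $p\in\{5,7\}$. A maximal subgroup of $Sp_4(p)$ of order divisible by $p$ either has a subgroup of index at most 2 that is not absolutely irreducible, or is one of*
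$$2^{1+4}_-.\mathrm{Alt}(5),\quad 2{\cdot}\mathrm{Alt}(6)\quad(p=5),\qquad 2{\cdot}\mathrm{Alt}(7)\quad(p=7).$$
*Each of these three forms a single conjugacy class.*

**Proposition 6.** *Suppose $O_p(\mathcal F)=1$ and $Q$ is essential. Then $L=O^{p'}(\mathrm{Out}_{\mathcal F}(Q))$ is irreducible on $V$ and normalized by $T$. It is $L_0$, one of the three groups in* (M)*, or $2^{1+4}_-.5$ with $p=5$. Its isomorphism type determines it as a subgroup of $\Gamma$.*

*Moreover $L\cap T\le D$. We have $L\cap T=\langle\tau\rangle$ if $L\cong2^{1+4}_-.5$, and $L\cap T=T_Q$ otherwise.*

*Proof.* By (F2), $Q$ is not the only essential subgroup. So $D$ contains $T_R$ or $\Delta$, and $a$ takes every value on $D$. The elements $(1,b)$ are scalars on $V$, so $T$ normalizes $L$. By (3),
$$N_{LT}(U)=UT,\qquad N_L(U)=U(L\cap T).$$
Also $L\cap T\le D$ by (F4), and $L\cap T\le T_Q$ because $L\le Sp(V)$. The final assertion will thus follow from the list, since $|N_L(U)|=10$ for $2^{1+4}_-.5$ and $|N_L(U)|=p(p-1)$ for the other groups.

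*The case $p\ge11$.* Let $LT$ act by conjugation on the Lie algebra $\mathfrak{sp}(V)$. As an $L_0$-module this is the symmetric square of $V$, so the Clebsch–Gordan formula gives
$$\mathfrak{sp}(V)=\mathfrak s\oplus\mathfrak m,$$
where $\mathfrak s\cong\mathfrak{sl}_2$ is the Lie algebra of $L_0$ and $\mathfrak m\cong\mathrm{Sym}^6$. Both summands are $T$-invariant. They are single Jordan blocks for $U$, of sizes 3 and 7. As $7<p$, neither is projective.

By Green correspondence [Be, 3.12.2], an indecomposable $LT$-module has at most one non-projective indecomposable summand on restriction to $UT$. So $\mathfrak{sp}(V)$ decomposes under $LT$. By the Krull–Schmidt theorem it has an $LT$-summand $\mathfrak s'$ that is $UT$-isomorphic to $\mathfrak s$.

Now $T$ has weights $a,1,a^{-1}$ on $\mathfrak s$, and the different weight $a^3$ on the socle $C_{\mathfrak m}(U)$. So the projection $\mathfrak s'\to\mathfrak m$ is zero, and $\mathfrak s'=\mathfrak s$.

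Write $U=\exp(\mathbb F_pe)$ with $e\in\mathfrak s$. Every $L$-conjugate of $e$ is a nilpotent element of $\mathfrak s$, so every $L$-conjugate of $U$ lies in $L_0$. As $L\ne U$, we get $L=L_0$.

*The case $p\in\{5,7\}$.* Suppose $L$ is reducible. Taking perpendicular spaces if necessary, $L$ preserves $Z_i/Z_1$ with $i=2$ or $3$. If there are no pearls, then $Z_i$ is normal in $\mathcal F$ by (F2). So $p=7$. As $O_7(L)=1$, the group $L$ embeds in a Levi factor. Hence $L\cong SL_2(7)$, with only trivial and natural composition factors on $V$. Then $|L\cap T|=6$, so $L\ge T_Q$. A generator of $T_Q$ has the eigenvalue $t^{-3}=-1$ on $V$. But an element of order 6 in $SL_2(7)$ has no eigenvalue $-1$ on those factors.

So $L$ is irreducible. It is absolutely irreducible, because over any extension field the $U$-invariant subspaces are defined over $\mathbb F_p$. It is proper in $Sp(V)$ and has no subgroup of index 2. So it lies in one of the three groups in (M).

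Modulo $\pm1$ these groups are $2^4{:}\mathrm{Alt}(5)$, $\mathrm{Alt}(6)$ and $\mathrm{Alt}(7)$. Their noncyclic proper subgroups generated by $p$-elements are copies of $PSL_2(p)$ and, in the first group, one class of $2^4{:}5$. The only 4-dimensional irreducible $\mathbb F_pSL_2(p)$-module is $\mathrm{Sym}^3$, and its invariant form is unique up to a scalar. So $L$ has one of the stated types, and each type is unique up to $\Gamma$-conjugacy.

Finally, suppose $L$ and $L^g$ both contain $U$ and are normalized by $T$, where $g\in\Gamma$. By Sylow's theorem we may take $g\in N_\Gamma(U)$. By Hall's theorem in $N_\Gamma(U)\cap N_\Gamma(L^g)$ we may also assume $T^g=T$. By (3), $g$ is then the product of an element of $T$ and a $p$-element centralizing $T$. The latter is trivial, since $T$ has four distinct weights on $V$. So $L^g=L$. ∎

## 5. Proof of the Theorem for $p\ge5$

### Parametrization

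A *datum* is a tuple $\delta=(L,\varepsilon,J,D)$. Here $L$ is $U$ or a subgroup arising in Proposition 6, $\varepsilon\in\{0,1\}$, $J\subseteq\mathbb F_p^\times$ and $D\le T$. We require that:

- $D\ge L\cap T$;
- if $\varepsilon=1$, then $D\ge T_R$;
- if $J\ne\emptyset$, then $p=7$, $D\ge\Delta$, and $(b/a)J=J$ for all $(a,b)\in D$.

Let $\mathcal F(\delta)$ be generated by $\mathrm{Inn}(S)D$, by $L\le\mathrm{Aut}(Q)$, by $X_R$ if $\varepsilon=1$, and by $SL(W)$ for all $W\in\mathcal W_j$ with $j\in J$. Call $\delta$ *core-free* if $J\ne\emptyset$, or if $L\ne U$ and $\varepsilon=1$.

By (2), (F2) and Propositions 4–6, every saturated $\mathcal F$ with $O_p(\mathcal F)=1$ is isomorphic to $\mathcal F(\delta)$ for a core-free $\delta$.

Conversely, let $\delta$ be core-free with $\mathcal F(\delta)$ saturated, and put $O=O_p(\mathcal F(\delta))$. If $W$ is a pearl, then $O$ is an $SL(W)$-invariant subgroup of $W$ that is normal in $S$, so $O=1$. If $J=\emptyset$, then $O\le Q\cap R$. Irreducibility of $L$ gives $O\le Z_1$, and irreducibility of $X_R$ on $Z_2$ gives $O=1$.

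The group $D$ permutes the generating groups, so $\delta$ can be read off from the automizers in $\mathcal F(\delta)$. An isomorphism of weight $(a,b)$ between two such systems preserves $D$, $\varepsilon$ and the type of $L$, and multiplies $J$ by $b/a$. Elements of $T$ realize every multiplier. So **two data give isomorphic systems if and only if they agree up to scaling $J$.**

### Existence

**Lemma 7.** *Suppose the data $\delta$ and $\delta'$ differ only in $J$. If $\mathcal F(\delta')$ is saturated, then so is $\mathcal F(\delta)$.*

*Proof.* We may assume $p=7$. In both systems $\mathcal W$ is closed under conjugacy, and the generators are automorphisms of centric subgroups. A subgroup of order at least $p^2$ that is not in $\mathcal W$ has the same morphisms to $S$ in both systems. By (F5), it suffices to show that each $W\in\mathcal W$ is fully automized and receptive in $\mathcal F(\delta)$. The first property holds because $|\mathrm{Aut}_S(W)|=p$.

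Let $W\in\mathcal W_j$, and let $\varphi:W'\to W$ be an isomorphism in $\mathcal F(\delta)$. If $j\notin J$, then $\varphi$ is a restriction of an element of $\mathrm{Inn}(S)D$, so it extends to $S$.

If $j\in J$, then $\varphi$ is such a restriction followed by some $\psi\in SL(W)$. If $\psi$ does not normalize $\mathrm{Aut}_S(W)$, then $N_\varphi=W'$ and there is nothing to extend. If it does, then $\psi$ is induced by $\mathrm{Inn}(S)\Delta$, so $\varphi$ extends to $S$. Indeed, $\Delta$ preserves the $S$-class of $W$, and an automorphism of weight $(t,t)$ normalizing $W$ has eigenvalues $t$ and $t^5=t^{-1}$ on $W$. ∎

We use the following facts about Ly, HN, Aut(HN) and $\mathbb B$ for $p=5$, and $\mathbb M$ for $p=7$; see [At] and [Wi, Chapter 5].

- Each has a subgroup $p^{1+4}_+{:}H$ of index prime to $p$. Here $H\le GSp_4(p)$ has the shape shown in the table, and $O^{p'}(H)$ is absolutely irreducible.
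- Each has a subgroup $p^{2+1+2}$ whose normalizer induces at least $SL_2(p)$ on its Frattini quotient.
- $\mathbb M$ has a maximal subgroup $7^2{:}SL_2(7)$.

Consider the images of the three groups of (M) in $PSp_4(p)\cong\Omega_5(p)$. The first acts monomially. The other two act on the 5-dimensional composition factor of their natural permutation module. So their elements of order $p$ are regular unipotent, and hence $\Gamma$-conjugate to $x_1$.

By the first fact and (M), each of the five groups therefore has Sylow $p$-subgroup $Q\rtimes U=S$, with $Q$ essential. By the second fact and Proposition 4, $R$ is also essential. As above, these five fusion systems have $O_p=1$. The Monster has pearls by the third fact. In particular, every type of $L$ in Proposition 6 occurs.

If $\delta$ is core-free and $J=\emptyset$, then $D\ge(L\cap T)T_R$. So $D=T$, except that $D$ may also be the subgroup $\langle\tau\rangle T_R$ of index 2 when $L\cong 2^{1+4}_-.5$. For $p\ge11$ this leaves one datum, that of $G_2(p)$. For $p=5$ it leaves five, those of $G_2(5)$, Ly, HN, Aut(HN) and $\mathbb B$. This proves the Theorem for these primes.

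For $p=7$, every $\mathcal F(\delta)$ is saturated by Lemma 7, because after changing $J$ it becomes the fusion system of a finite group:

- $Q\rtimes LD$, if $\varepsilon=0$;
- $O^{7'}(N_{G_2(7)}(R))D$, if $\varepsilon=1$ and $L=U$;
- $G_2(7)$ or $\mathbb M$, if $\varepsilon=1$ and $L\ne U$.

### Counting for $p=7$

The two core-free data with $J=\emptyset$ give $\mathcal G$ and $\mathcal F_7^0$.

Let $J\ne\emptyset$. The map $(a,b)\mapsto b/a$ identifies $T/\Delta$ with $\mathbb F_7^\times$. It sends $T_R$ onto $\{\pm1\}$ and $T_Q$ onto $\mathbb F_7^\times$. So $D$ is determined by $d=|D:\Delta|$. Up to scaling, $J$ is a nonempty subset of a cyclic group of order $6/d$, taken up to rotation. For $d=1,2,3,6$ there are $13,3,2,1$ such subsets.

- If $L=U$ and $\varepsilon=0$, any $d$ is allowed. This gives 19 systems.
- If $L=U$ and $\varepsilon=1$, then $d\in\{2,6\}$. This gives 4 systems.
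- If $L\ne U$, then $d=6$. Two choices each of $L$ and $\varepsilon$ give 4 systems.

With $\mathcal F_7^0$, these are the 28 systems in the table.

The table in [PS] lists the data with $D$ as large as possible, and describes the rest as subsystems of index prime to $p$. The two descriptions agree. If $\delta'$ arises from $\delta$ by shrinking $D$, then $D$ normalizes $\mathcal F(\delta')$. So the $(p-1)$st power of every automorphism in $\mathcal F(\delta)$ lies in $\mathcal F(\delta')$, and the index is prime to $p$. Conversely, a saturated subsystem of index prime to $p$ has the same $L$, $\varepsilon$ and $J$, so by (2) it arises in this way.

### Exoticity

Let $p=7$ and $\mathcal F=\mathcal F_S(G)$, where $S\in\mathrm{Syl}_7(G)$ and $O_7(\mathcal F)=1$. We may assume $O_{7'}(G)=1$. Let $N$ be a minimal normal subgroup of $G$. Then $S\cap N$ is strongly closed and contains $Z_1$. We claim that $S\le N$.

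If there are no pearls, applying $X_R$, $L$ and $X_R$ in turn shows that $N$ contains $Z_2$, $Q$ and $R$. If $W$ is a pearl, then $N$ contains $W$ and $\langle W^S\rangle=WZ_4$. So the normal subgroup $\mathrm{Aut}_N(W)$ of $SL(W)$ contains $\mathrm{Aut}_S(W)$, and equals $SL(W)$. By Proposition 4 applied to $\mathcal F_S(NS)$, some element of $N_{NS}(S)$ inverts $S/Z_4$. As $NS/N$ is abelian and is a quotient of $S/Z_4$, it is trivial. This proves the claim.

Since $S$ is nonabelian with cyclic centre, $N$ is simple and $G\le\mathrm{Aut}(N)$. Now use CFSG.

- A nonabelian Sylow 7-subgroup of an alternating group has order at least $7^8$.
- In characteristic 7, the groups of Lie type with 7-part $7^6$ are $PSL_2(7^6)$, $PSL_3^\pm(49)$, $PSL_4^\pm(7)$ and $G_2(7)$. Only the last has a Sylow 7-subgroup of class 5.
- In other characteristics, $S$ has an abelian normal subgroup whose quotient embeds in the Weyl group [GLS, 4.10.2]. This quotient is nonabelian, since $S'$ is nonabelian. So $N$ is classical of untwisted rank at least 48, and involves $\mathrm{Alt}(42)$. This is impossible, as the latter has an abelian subgroup of order $7^6$.
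- The only sporadic group of order divisible by $7^6$ is $\mathbb M$.

Neither $G_2(7)$ nor $\mathbb M$ has outer automorphisms, so $G$ is one of these two groups. The other 27 systems are exotic. ∎

## 6. Proof of the Theorem for $p=3$

Let $\mathcal F$ be saturated with $O_3(\mathcal F)=1$. By the graph automorphism, each statement about $R$ has a counterpart for $Q$. Put
$$M=R/R',\qquad M_0=Z(R)/R'=\langle x_5,x_6\rangle,\qquad M_1=R/Z(R)=\langle x_1,x_3\rangle .$$
On each $M_i$, the element $x_2$ acts nontrivially and $T$ has weights $a$ and $ab$.

**Step 1.** *If $R$ is essential, then $X=O^{3'}(\mathrm{Out}_{\mathcal F}(R))$ maps isomorphically onto both $SL(M_0)$ and $SL(M_1)$, and $T_R\le D$.*

By (F3), $\mathrm{Out}_{\mathcal F}(R)$ embeds in $GL(M_0)\times GL(M_1)$. So $X\le SL_2(3)\times SL_2(3)$, where every involution is central. By (F4), an involution of $X$ is induced by an element of $\mathrm{Aut}_{\mathcal F}(S)$ with $b=1$. Its weight must be $(-1,1)$, so it inverts both $M_i$.

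The kernels of the two projections therefore have odd order. They are trivial, because $O_3(X)=1$. As $X$ is generated by 3-elements and is not a 3-group, both projections are onto. The involution of $X$ gives $T_R\le D$.

**Step 2.** *Every essential subgroup $E$ is $Q$ or $R$.*

Suppose $E$ contains some $y\notin Q\cup R$. The relations give $C_Q(y)=C_R(y)=Z$. So $Z=\Omega_1(Z(E))$ is characteristic in $E$. As $A$ centralizes $Z$ and $E/Z$, (F3) gives $A\le E$. Then $E=A\langle y\rangle$ and $A=\Omega_1(E)$. Now $S$ centralizes each factor of $1<Z<A<E$, contrary to (F3).

So $E\subseteq Q\cup R$, and hence $E$ lies in $Q$ or in $R$. By symmetry, suppose $E<R$. Then $Z(R)<E$, and $E$ is elementary abelian of order $3^4$. Lemma 1(ii) with $P=S/A$ shows that $E\ne A$, so $N_S(E)=R$. If $R$ were essential, Step 1 would make $E$ conjugate to the normal subgroup $A$, and $E$ would not be fully normalized. So $E$ is maximal among essential subgroups.

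Apply Lemma 1(ii) to $P=R/E$, and extend $z$ to $S$ by (F4). The extension normalizes $R$; let $(a,b)$ be its weight. It centralizes $R/E\cong A/Z(R)$, so $ab=1$. By Lemma 3, $a=b=-1$. Then $z$ inverts the three factors $E/Z(R)$, $Z/R'$ and $R'$, a contradiction.

**Step 3.** *Up to isomorphism, $\mathcal F$ has the same automizers of $Q$ and $R$ as $\mathcal G$.*

By (F2), both $Q$ and $R$ are essential. So $D\ge T_QT_R=T$ by Step 1, and $\mathrm{Out}_{\mathcal F}(R)=XT$ has order 48. Let $H$ and $H'$ be the images of $\mathrm{Aut}_{\mathcal F}(R)$ and $\mathrm{Aut}_{\mathcal G}(R)$ in $GL(M)$. Both contain the image $B$ of $\langle x_2\rangle T$.

First, $H$ determines $\mathrm{Aut}_{\mathcal F}(R)$. The element $\sigma=(-1,1)$ of $T$ inverts $M$ and centralizes $R'$. So it inverts the kernel $\mathrm{Hom}(M,R')$ of $\mathrm{Aut}(R)\to GL(M)$. Thus $C_{\mathrm{Aut}(R)}(\sigma)$ is faithful on $M$, while coprime action gives
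$$\mathrm{Aut}_{\mathcal F}(R)=\mathrm{Inn}(R)\,C_{\mathrm{Aut}_{\mathcal F}(R)}(\sigma).$$

Next, the images of $H$ and $H'$ in $GL(M_0)\times GL(M_1)$ are graphs of isomorphisms $GL(M_0)\to GL(M_1)$ that agree on a Borel subgroup. An automorphism of $GL_2(3)$ fixing a Borel subgroup pointwise is trivial on $PGL_2(3)\cong\mathrm{Sym}(4)$. So it fixes every element of order 3, and is the identity. The two graphs therefore coincide.

Hence $H$ and $H'$ are complements to $K=\mathrm{Hom}(M_1,M_0)$ in the same subgroup of $GL(M)$. By Lemma 2 they are conjugate under $\mathrm{Hom}_B(M_1,M_0)$. A $B$-homomorphism is determined by the image of $x_1$, which lies in $\langle x_6\rangle$ by comparison of weights. So $\mathrm{Hom}_B(M_1,M_0)$ is induced by the powers of the central automorphism $\zeta$ of $S$ given by
$$\zeta|_Q=\mathrm{id},\qquad x_1\mapsto x_1x_6 .$$
This automorphism commutes with $T$, because $a=a^3b^2$ in $\mathbb F_3^\times$. Conjugating $\mathcal F$ by a power of $\zeta$ therefore gives $\mathrm{Aut}_{\mathcal F}(R)=\mathrm{Aut}_{\mathcal G}(R)$, without changing $\mathrm{Inn}(S)T$ or $\mathrm{Aut}_{\mathcal F}(Q)$. Now do the same with $Q$ and $R$ interchanged.

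**Step 4.** *Conclusion.*

By Steps 2 and 3, $\mathcal G$ is generated by $\mathrm{Aut}_{\mathcal F}(Q)$, $\mathrm{Aut}_{\mathcal F}(R)$ and $\mathrm{Aut}_{\mathcal F}(S)\cap\mathrm{Aut}^0(S)$. So $\mathrm{Aut}_{\mathcal F}(S)$ lies in the group $N\le\mathrm{Aut}(S)$ of automorphisms preserving $\mathcal G$.

By Lemma 3, the Sylow 2-subgroups of $\mathrm{Aut}(S)$ have order 8. Thus either $\mathcal F=\mathcal G$, or $\mathcal F=\langle\mathcal G,Y\rangle$ with $Y\in\mathrm{Syl}_2(N)$. By Sylow's theorem, all systems of the second kind are isomorphic.

The groups $G_2(3)$ and $\mathrm{Aut}(G_2(3))$ realize the two cases, with $|\mathrm{Out}_{\mathcal F}(S)|=4$ and $8$. Both systems have $O_3=1$, since a normal subgroup of either is normalized by both maximal parabolic subgroups, and these generate the simple group $G_2(3)$. ∎
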